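\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\bfk}{{\boldsymbol k}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\ad}{ad}
\allowdisplaybreaks[2]

\title{Generators for Finite Triple Zeta Values\\ and\\
Cusp Forms of Two Consecutive Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the problem of finding explicit generators for the finite and
the symmetric triple zeta values of even weight. For every even $k$,
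the $k/2-2$ values of type $(1,\mathrm{odd}\ge3,\mathrm{even})$ span all
triple values of weight $k$ and satisfy $\dim S_k$ independent
relations, where $S_k$ is the space of cusp forms of level one.
This is a counterpart of the theorem of Gangl, Kaneko and Zagier on
double zeta values. Cusp forms of weight $k+2$ also appear: at the
motivic level, the values with middle entry $1$ span a subspace of
codimension $\dim S_{k+2}$. From this we obtain an explicit spanning
set whose motivic lift is a basis. The proofs rest on difference
relations for generating polynomials.
\end{abstract}

\section{Introduction}

\subsection{Definitions and examples}

This paper concerns the linear relations among finite and symmetric
multiple zeta values of depth three.

\begin{defn}
Put $\cA=\prod_p\F_p/\bigoplus_p\F_p$, and let $\mathcal Z$ be the
$\Q$-algebra spanned by the multiple zeta values
$\zeta(k_1,\dots,k_n)=\sum_{m_1>\dots>m_n>0}m_1^{-k_1}\dotsm m_n^{-k_n}$,
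shuffle-regularized when $k_1=1$. For an index $\bfk=(k_1,\dots,k_n)$
of positive integers we set
\begin{align}
 \zeta_\cA(\bfk)&:=\Bigl(\sum_{p>m_1>\dots>m_n>0}
   \frac{1}{m_1^{k_1}\dotsm m_n^{k_n}}\bmod p\Bigr)_p\in\cA,\\
 \zeta_\cS(\bfk)&:=\sum_{i=0}^n(-1)^{k_1+\dots+k_i}
   \zeta(k_i,\dots,k_1)\,\zeta(k_{i+1},\dots,k_n)
   \in\mathcal Z/\zeta(2)\mathcal Z.\label{eq.sym}
\end{align}
The right hand side of \eqref{eq.sym}, formed with motivic multiple
zeta values \cite{brown1} modulo $\zeta^{\mathfrak m}(2)$, is denoted by
$\zeta_\cM(\bfk)$. For $\cF\in\{\cA,\cS,\cM\}$, let $\cT_k^\cF$ be the
$\Q$-span of the triple values $\zeta_\cF(k_1,k_2,k_3)$ of weight
$k_1+k_2+k_3=k$.
\end{defn}

Kaneko and Zagier \cite{kz,kaneko} conjecture that $\zeta_\cA$ and
$\zeta_\cS$ obey the same relations. It is known that every relation
for $\zeta_\cM$ holds for both of them (Section~\ref{sec.mot}).
In odd weight all triple values are multiples of a single element
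\cite{kaneko}, so throughout this paper $k\ge6$ is even.

The case $k=10$ already shows the phenomena that we shall prove.
A motivic triple value of this weight is determined by three rational
coordinates (Section~\ref{sec.gen}). For the indices
$(1,3,6)$, $(1,5,4)$, $(1,7,2)$ they are
\[
 (7,30,63),\qquad(35,25,105),\qquad(35,30,21).
\]
These vectors are independent, so the three values span $\cT_{10}^\cF$.
For the indices $(1,1,8)$, $(2,1,7)$, $(3,1,6)$, $(4,1,5)$ the
coordinates are
\[
 (7,5,3),\qquad(-21,-10,-3),\qquad(28,10,0),\qquad(-14,-5,0),
\]
and all of them are orthogonal to $(15,-42,35)$. If we put
$\gamma(x,y)=15x^2y^6-42x^4y^4+35x^6y^2$, then
\begin{multline*}
 xy\bigl(\gamma(x,y)+\gamma(y,x)\bigr)-\gamma(1,1)(x^9y+xy^9)\\
 =-2\,(4x^9y-25x^7y^3+42x^5y^5-25x^3y^7+4xy^9).
\end{multline*}
Up to a constant, this is the odd period polynomial of the cusp form
of weight $12$.

\subsection{Main results and organization}

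Let $S_k$ be the space of cusp forms of weight $k$ for
$\mathrm{SL}_2(\Z)$, and put $s_k=\dim S_k$. Gangl, Kaneko and Zagier
\cite{gkz} proved that the double zeta values of even weight $k$ are
spanned by those with odd entries, and that cusp forms of weight $k$
give relations among these generators. Kaneko and Zagier \cite{kz}
observed relations of a similar nature for finite multiple zeta values.
Hara, Sakugawa and Tasaka \cite{hst} derived modular relations among
symmetric triple values from symmetric triple Eisenstein series, and
Bachmann and Risan \cite{br} proved such relations for the values
$\zeta_\cA(2a,1,2b,1)$. What one wants in depth three is a complete
analogue of \cite{gkz}: a family of generators selected by parity and
valid in all even weights, together with a minimal spanning set.
As far as we know, neither has been established before.
We prove the following.

\begin{thm}\label{thm.span}
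Let $k\ge6$ be even and $\cF\in\{\cA,\cS,\cM\}$. The $k/2-2$ values
\begin{align}
 \zeta_\cF(1,3,k-4),\ \zeta_\cF(1,5,k-6),\ \dots,\ \zeta_\cF(1,k-3,2)
 \label{eq.family}
\end{align}
span $\cT_k^\cF$. They satisfy at least $s_k$ independent linear
relations, and exactly $s_k$ if $\cF=\cM$.
\end{thm}

\begin{thm}\label{thm.basis}
Let $k\ge6$ be even and put $e_k=\lfloor(k-2)/3\rfloor$.
\begin{enumerate}[\upshape(i)]
\item The values $\zeta_\cM(r,1,s)$ of weight $k$ span a subspace of
 $\cT_k^\cM$ of dimension $e_k$ and codimension $s_{k+2}$.
\item For $\cF\in\{\cA,\cS,\cM\}$, the $k/2-2-s_k$ values
\begin{align*}
 &\zeta_\cF(r,1,k-1-r)&&(1\le r\le e_k),\\
 &\zeta_\cF(1,2i+1,k-2-2i)&&(1\le i\le s_{k+2})
\end{align*}
 span $\cT_k^\cF$. For $\cF=\cM$ they form a basis.
\end{enumerate}
\end{thm}

For the opposite choice of parities we obtain only a partial result.

\begin{thm}\label{thm.other}
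Let $k\ge6$ be even with $k\not\equiv2\pmod 6$, and let
$\cF\in\{\cA,\cS,\cM\}$. Then the values
$\zeta_\cF(1,2i,k-1-2i)$, $1\le i\le k/2-2$, also span $\cT_k^\cF$.
\end{thm}

All spanning statements and relations are unconditional. Linear
independence is asserted only for $\zeta_\cM$.

In Section~\ref{sec.gen} we translate the theorems into statements on
polynomials and state the difference relations that these polynomials
satisfy (Proposition~\ref{prop.diff}). A periodicity argument then
reduces all triple values to those with first entry $1$
(Section~\ref{sec.red}). The main step is
Section~\ref{sec.solve}: \emph{under a parity condition the difference
relations can be solved with Bernoulli numbers, and the resulting
operator is a unit multiple of $2$ over the $2$-adic integers}.
Section~\ref{sec.cusp} treats cusp forms of weight $k+2$ and their
Mellin transforms. The theorems are deduced in
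Section~\ref{sec.proofs}, and the computations behind
Section~\ref{sec.gen} are carried out in Section~\ref{sec.calc}.

\section{The generating polynomials and their properties}
\label{sec.gen}

\subsection{Motivic values}\label{sec.mot}

Let $\Phi$ be the generating series of motivic multiple zeta values in
noncommuting variables $e_0,e_1$. By the antipode formula for
$\Phi^{-1}$, the element $(-1)^n\zeta_\cM(\bfk)$ is the coefficient of
the word
\[
 w_\bfk=e_1e_0^{k_1-1}e_1\dotsm e_0^{k_n-1}e_1
\]
in $\Phi^{-1}e_1\Phi$, modulo $\zeta^{\mathfrak m}(2)$. We use three
known facts.
\begin{enumerate}[(M1)]
\item Motivic multiple zeta values modulo $\zeta^{\mathfrak m}(2)$ form
 an algebra of functions on the prounipotent motivic Galois group of
 mixed Tate motives over $\Z$. This group acts on
 $\Q\langle\!\langle e_0,e_1\rangle\!\rangle$ by $e_0\mapsto e_0$,
 $e_1\mapsto\Phi^{-1}e_1\Phi$. Its Lie algebra has generators, indexed
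 by the even integers $p\ge2$, which act as derivations $D_p$ with
 \[
  D_pe_0=0,\qquad D_pe_1=[e_1,\sigma_{p+1}].
 \]
 Here $\sigma_{p+1}$ is a homogeneous Lie polynomial of degree $p+1$,
 equal to $\ad(e_0)^pe_1$ up to terms of degree at least $2$ in $e_1$
 \cite{dg,brown1,brown2}.
\item For each $p$ there is a homogeneous Lie polynomial $\beta_p$ of
 degree $p+1$ such that $D_pe_1=[e_0+e_1,\beta_p]$. This holds because
 $\sigma_{p+1}$ lies in the Grothendieck--Teichm\"uller Lie algebra
 \cite[Proposition~5.7]{drinfeld}.
\item Every $\Q$-linear relation among the $\zeta_\cM(\bfk)$ holds for
 the $\zeta_\cS(\bfk)$ and for the $\zeta_\cA(\bfk)$. For $\cS$ one
 applies the period map. For $\cA$ one applies the finite period map,
 which comes from the theorem of Akagi--Hirose--Yasuda and Jarossay on
 $p$-adic multiple zeta values; see \cite{rosen}.
\end{enumerate}

\subsection{Generating polynomials for triple values}

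We put $m=k-2$. Let $V_k$ be the $\Q$-span of the monomials $x^py^q$
with $p,q\ge2$ even and $p+q=m$. Its dimension is $k/2-2$.

\begin{defn}
For a triple $\bfk$ of weight $k$, let $\ell_\bfk$ be the linear form on
$V_k$ whose value at $x^py^q$ is the coefficient of $w_\bfk$ in
$D_pD_qe_1$. For $\gamma\in V_k$ we set
\[
 Q_\gamma(x,y,z):=\sum_{k_1+k_2+k_3=k}
  \ell_{(k_1,k_2,k_3)}(\gamma)\,x^{k_1-1}y^{k_2-1}z^{k_3-1}.
\]
\end{defn}

\begin{lem}\label{lem.dual}
The triple values $\zeta_\cM(\bfk)$ of weight $k$ satisfy exactly the
same linear relations as the linear forms $\ell_\bfk$.
\end{lem}

\begin{proof}
By (M1), $\sum c_\bfk\zeta_\cM(\bfk)$ is zero if and only if
$\sum c_\bfk w_\bfk$ pairs to zero with every
$D_{p_1}\dotsm D_{p_l}e_1$. Each $D_p$ raises the length by an odd
number and the degree in $e_1$ by at least one. As $w_\bfk$ has length
$k+1$ and degree $4$ in $e_1$, only $l=2$ contributes.
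\end{proof}

From now on $a,b,c$ are variables subject to $a+b+c=0$, and $\cyc$
denotes the sum over their three cyclic permutations. A polynomial in
$a,b$ is called \emph{alternating} if it changes sign under every
transposition of $a,b,c$. We put
\[
 R_k:=\Bigl\{\gamma\in V_k\ \Big|\ \gamma(a,b)+\gamma(b,a)=0,\quad
  \cyc\gamma(a,b)=0\Bigr\}.
\]
This is the space of even period polynomials of weight $k$ that vanish
on the coordinate axes. By the Eichler--Shimura theorem
$\dim R_k=s_k$ \cite{kohnen,brown2}. It describes the relations of
Ihara and Takao \cite{ihara} among the $\sigma_{p+1}$.

To $\gamma\in V_k$ we attach
\begin{align*}
 g(a,b)&:=b\,Q_\gamma(0,a,-b),& h(a,b)&:=-ab\,Q_\gamma(a,0,-b),\\
 \rho(a,b)&:=ab\bigl(\gamma(a,b)+\gamma(b,a)\bigr),&
 \lambda&:=\gamma(1,1).
\end{align*}
Up to sign, $\ell_{(1,r,s)}(\gamma)$ is the coefficient of $a^{r-1}b^s$
in $g$, and $\ell_{(r,1,s)}(\gamma)$ is the coefficient of $a^rb^s$ in
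$h$. The degrees of $g,h,\rho$ are $m,k-1,k$. The polynomial $\rho$ is
odd in each variable and divisible by $a^3b^3$.

\subsection{Properties of the generating polynomials}

\begin{prop}\label{prop.formula}
If $\gamma\in R_k$, then $Q_\gamma=0$. If $\gamma=x^py^q$ and
$S=a^{q+1}+b^{q+1}+c^{q+1}$, then
\begin{align}
 g(a,b)&=(q+1)\bigl\{(a^p-c^p)b^q+(b^p-c^p)a^{q-1}b\bigr\}+a^{p-1}S,
  \label{eq.g}\\
 h(a,b)&=(a^p-b^p)S.\label{eq.h}
\end{align}
\end{prop}

Let $N_a$ be the derivation with $N_aa=0$, $N_ab=a$, $N_ac=-a$, and
define $N_b$, $N_c$ by cyclic permutation. A subscript $1$ on $\rho$
or $h$ denotes the partial derivative in the first argument.

\begin{prop}\label{prop.diff}
The following hold for every $\gamma\in V_k$.
\begin{enumerate}[\upshape(i)]
\item The polynomial $\kappa(a,b):=g(a,b)-g(a,c)$ is alternating.
\item $\displaystyle\cyc N_a\bigl(g(a,b)+g(a,c)\bigr)=-m\kappa$.
\item The coefficient of $a^{m-1}b$ in $g$ is twice that of $b^m$.
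\item $a\,g(a,b)=\rho_1(a,b)+\rho_1(a,c)+k\lambda a^{k-1}-a\,h_1(a,c)$.
\end{enumerate}
\end{prop}

Both propositions are proved by computation in
Section~\ref{sec.calc}.

\section{Reduction to the values with first entry one}\label{sec.red}

\begin{lem}\label{lem.R}
If $h=0$ and $\rho=0$, then $\gamma\in R_k$.
\end{lem}

\begin{proof}
Since $\rho=0$, the polynomial $\gamma$ is antisymmetric. Hence
\eqref{eq.h} gives
\[
 h(a,b)=(a+b)\gamma(a,b)+c\bigl(\gamma(a,c)-\gamma(b,c)\bigr)
  =-c\cyc\gamma(a,b).\qedhere
\]
\end{proof}

\begin{prop}\label{prop.red}
If $g=0$, then $\gamma\in R_k$.
\end{prop}

\begin{proof}
From \eqref{eq.g} and \eqref{eq.h} we read off
$h(a,b)=a\,g(a,b)-b\,g(b,a)$, so $h=0$. As $\rho_1$ is odd in its second
argument, Proposition~\ref{prop.diff}~(iv) at $a=1$ becomes
\[
 \rho_1(1,b+1)-\rho_1(1,b)=k\lambda .
\]
Thus the polynomial $\rho_1(1,b)-k\lambda b$ has period $1$ and is
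constant. Because $\rho$ is divisible by $a^3b^3$, this forces
$\rho_1=0$ and then $\rho=0$. Lemma~\ref{lem.R} finishes the proof.
\end{proof}

\section{Solution of the difference relations}\label{sec.solve}

We abbreviate $N=N_a=a\,\partial/\partial b$ and put
$N^{[n]}=N^n/n!$. Each $N^{[n]}$ preserves $\Z[a,b]$. Since $N$ is
locally nilpotent, every power series in $N$ acts on $\Q[a,b]$.
In particular $T=T_a:=\exp N_a$ is the shift $b\mapsto b+a$.
We define $T_b$ and $T_c$ in the same way.

If $\kappa$ is alternating of even degree, then
$T\kappa=\kappa(a,-c)=-\kappa(c,-a)$ and
$T^{-1}\kappa=\kappa(a,b-a)=-\kappa(a,-b)$. Therefore
\begin{align}
 \cyc(\cosh N_a)\kappa=\cyc T_a\kappa=-\cyc\kappa(a,-b).
 \label{eq.cosh}
\end{align}

\subsection{A congruence modulo four}

With the Bernoulli numbers $B_n$, we set
\[
 \tau(N):=N\tanh\frac N2=\sum_{j\ge1}t_jN^{[2j]},\qquad
 t_j=2(4^j-1)B_{2j}.
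\]
We have $t_1=1$. For even $n\ge4$, Faulhaber's formula and the
von Staudt--Clausen theorem give
$4B_n\equiv1+2^n+3^n\equiv2\pmod8$ in $\Z_{(2)}$. So
$t_j\equiv-1\pmod4$ for $j\ge2$. As operators on $\Z_{(2)}[a,b]$,
\begin{align}
 \tau(N)\equiv1-\cosh N+2N^{[2]}\pmod4.\label{eq.tau}
\end{align}

\begin{lem}\label{lem.two}
If $\kappa\in\Z_{(2)}[a,b]$ is alternating and homogeneous of even
degree $m$, then
\[
 \cyc\tau(N_a)\kappa-m\kappa\equiv2\kappa\pmod4 .
\]
\end{lem}

\begin{proof}
In each monomial $a^ib^j$ of $\kappa$ we have $i\equiv j\pmod2$. Hence
$\kappa(a,b)+\kappa(a,-b)\equiv2(\kappa+a\partial_a\kappa)\pmod4$.
Under cyclic permutation, $a\partial_a$ is carried to
$b(\partial_b-\partial_a)$ and to $-c\,\partial_b$. By \eqref{eq.cosh}
and \eqref{eq.tau},
\[
 \cyc\tau(N_a)\kappa\equiv2\,(3\kappa+X\kappa+Y\kappa)\pmod4,
\]
where $X=a\partial_a+b(\partial_b-\partial_a)-c\,\partial_b$ and
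$Y=\cyc N_a^{[2]}$.

We compute $X$ and $Y$ modulo $2$. On our monomials the operators
$a\partial_a$, $b\partial_b$ and $ab\,\partial_a\partial_b$ are
congruent, so
\[
 X\kappa\equiv\bigl((a+b)\partial_a+a\partial_b\bigr)\kappa
  \equiv(a^2+ab+b^2)\,\partial_a\partial_b\kappa .
\]
Writing $\partial^{[2]}=\partial^2/2$, we also have
\begin{align*}
 Y&=a^2\partial_b^{[2]}+b^2\partial_a^{[2]}
   +c^2\bigl(\partial_a^{[2]}-\partial_a\partial_b+\partial_b^{[2]}\bigr)\\
 &\equiv\bigl(a^2\partial_a^{[2]}+ab\,\partial_a\partial_b
   +b^2\partial_b^{[2]}\bigr)+(a^2+ab+b^2)\,\partial_a\partial_b .
\end{align*}
By Euler's identity the first bracket acts on $\kappa$ as
$\binom m2\equiv m/2$. Thus $(X+Y)\kappa\equiv(m/2)\kappa\pmod2$, and
the lemma follows.
\end{proof}

\subsection{The odd case}

\begin{prop}\label{prop.odd}
Suppose that $\ell_{(1,r,s)}(\gamma)=0$ whenever $r\ge3$ is odd.
Then $g=0$.
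\end{prop}

\begin{proof}
The hypothesis says that $g=u+\varepsilon b^m$, where $u$ is odd in $b$
and $\varepsilon\in\Q$. Then $g(a,c)=-Tu+\varepsilon Tb^m$, so the
definition of $\kappa$ is the difference equation
\[
 (1+T)u=\kappa+\varepsilon(T-1)b^m .
\]
The operator $1+T$ is invertible, and $(T-1)/(T+1)=\tanh(N/2)$. Hence
\begin{align}
 u&=\tfrac12\bigl(1-\tanh(N/2)\bigr)\kappa
    +\varepsilon\tanh(N/2)\,b^m,\label{eq.u}\\
 g(a,b)+g(a,c)&=-\tanh(N/2)\,\kappa
    +2\varepsilon\bigl(1+\tanh(N/2)\bigr)b^m.\notag
\end{align}
Substituting the second line in Proposition~\ref{prop.diff}~(ii), we get
\begin{align}
 \cyc\tau(N_a)\kappa-m\kappa
  =2\varepsilon\cyc\bigl(N_a+\tau(N_a)\bigr)b^m.\label{eq.key}
\end{align}
All $t_j$ are odd, and $\binom mn$ is even for odd $n$. Therefore
$(N+\tau(N))b^m\equiv(T-1)b^m=c^m-b^m\pmod2$, and the cyclic sum of
$c^m-b^m$ is zero. So the right hand side of \eqref{eq.key} lies in
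$4\varepsilon\,\Z_{(2)}[a,b]$. By Lemma~\ref{lem.two}, the operator on
the left raises the minimal $2$-adic valuation of the coefficients of a
nonzero alternating polynomial by exactly one. Consequently
\[
 \kappa=2\varepsilon\sum_n\mu_na^{m-n}b^n
\]
for an alternating polynomial $\sum\mu_na^{m-n}b^n$ with
$\mu_n\in\Z_{(2)}$.

It remains to show that $\varepsilon=0$. An alternating polynomial of
even degree vanishes at $(a,b)=(1,0)$, $(1,\pm1)$ and $(1,-2)$. Hence
$\mu_0=0$, $\sum_j\mu_{2j}=0$, and $\mu_1$ is even. Now apply $N$ to
\eqref{eq.u} and evaluate at $(a,b)=(1,0)$. By
Proposition~\ref{prop.diff}~(iii) the left hand side becomes
$2\varepsilon$, and we obtain
\[
 2\varepsilon=\varepsilon\Bigl(\mu_1-\sum_{j\ge1}t_j\mu_{2j}+t_{m/2}\Bigr).
\]
The bracket is odd in $\Z_{(2)}$. So $\varepsilon=0$, whence $\kappa=0$
and $u=0$.
\end{proof}

\subsection{The even case}

\begin{prop}\label{prop.even}
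Suppose that $3\nmid m$, and that $\ell_{(1,r,s)}(\gamma)=0$ whenever
$s\ge3$ is odd. Then $g=0$.
\end{prop}

\begin{proof}
Let $\eta$ be the coefficient of $a^{m-1}b$ in $g$. By hypothesis
$u:=g+\eta a^{m-2}bc$ is even in $b$, and $\kappa=(1-T)u$. Since
$m\ge4$, Proposition~\ref{prop.diff}~(iii) shows that the coefficient of
$ab^{m-1}$ in $\kappa$ is $-m\eta/2$. If $\kappa=0$, then $\eta=0$ and
$g$ is invariant under $T$. Being divisible by $b$, it is zero.

Assume that $\kappa\ne0$. After scaling, $\kappa\in\Z_{(3)}[a,b]$ and
$\kappa\not\equiv0\pmod3$. Then $\eta\in\Z_{(3)}$. Put
$w=Nu=-\sum_nB_nN^{[n]}\kappa$, so that $(1-T)w=N\kappa$.
Proposition~\ref{prop.diff}~(ii) reads
\begin{align}
 \cyc W=-m\kappa,\qquad W:=(1+T)w+2\eta a^{m-1}(b-c).\label{eq.three}
\end{align}
By the von Staudt--Clausen theorem, $3w$ has coefficients in $\Z_{(3)}$
and
\begin{align}
 3w\equiv(\cosh N-1)\kappa\pmod3.\label{eq.w}
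\end{align}
We multiply \eqref{eq.three} by $3$ and use \eqref{eq.cosh} to get
$\cyc T_a\kappa\equiv0\pmod3$.

Let $G=\mathrm{SL}_2(\F_3)$ act on $\F_3[a,b]$. The stabilizer $C$ of
the line spanned by $a-b\equiv b-c\equiv c-a$ is generated by $-1$ and
the cyclic permutation, so it fixes $\kappa$. The elements
$T_a,T_b,T_c$ send this line to the lines of $b,c,a$. Hence
$1,T_a,T_b,T_c$ represent $G/C$. It follows that
$\kappa\equiv\sum_{\sigma\in G/C}\sigma\kappa$ is $G$-invariant
modulo $3$.

By \eqref{eq.w}, $w$ and $W$ now have coefficients in $\Z_{(3)}$.
Moreover $1+T+T^2\equiv(1-T)^2$ kills $b-c$, and
$(1-T)^2w=N(1-T)\kappa\equiv0$. Thus $(1+T+T^2)W\equiv0$. Summing
\eqref{eq.three} over $G/C$, we find
\[
 -4m\kappa\equiv\sum_{\sigma\in G/\{\pm1\}}\sigma W\equiv0\pmod3,
\]
which is a contradiction.
\end{proof}

\section{Cusp forms of weight $k+2$}\label{sec.cusp}

\subsection{The values with middle entry one}

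Let $W_{k+2}^-$ be the space of homogeneous $P\in\Q[a,b]$ of degree $k$
that are symmetric, odd in each variable, and satisfy $\cyc P(a,b)=0$.
For a cusp form $F$ we write
\[
 \Lambda(F,s)=\int_0^\infty F(\sqrt{-1}\,t)\,t^{s-1}\,dt
\]
for its Mellin transform. The Eichler--Shimura theorem \cite{kohnen}
states that
\begin{align}
 F\longmapsto\sum_{j\ \mathrm{odd}}(-1)^{(j-1)/2}\binom kj
  \Lambda(F,j+1)\,a^jb^{k-j}\label{eq.ES}
\end{align}
is an isomorphism from the space of $F\in S_{k+2}$ with real Fourier
coefficients onto $W_{k+2}^-\otimes\mathbb R$.

\begin{prop}\label{prop.middle}
Put $K_k=\{\gamma\in V_k\mid h=0\}$.
\begin{enumerate}[\upshape(i)]
\item $K_k$ is the common kernel of the forms $\ell_{(r,1,k-1-r)}$ with
 $1\le r\le e_k$, and it has codimension $e_k$ in $V_k$.
\item The map
 $\gamma\mapsto\widetilde\rho:=\rho-\lambda(a^{k-1}b+ab^{k-1})$ induces
 an isomorphism $K_k/R_k\simeq W_{k+2}^-$.
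\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq.h}, every $h$ is antisymmetric in $a,b$ and satisfies
$\cyc h(a,b)=0$. The antisymmetric polynomials form a free module over
$\Q[ab+bc+ca,\,abc]$ with basis $(a-b)c^i$, $i=0,1,2$. The cyclic sum of
$(a-b)c^i$ is zero for $i=0,1$ and nonzero for $i=2$. So $h$ is a
linear combination of
\[
 (a-b)\,c^i\,(ab+bc+ca)^l\,(abc)^j,\qquad i\in\{0,1\},\quad i+2l+3j=k-2 .
\]
For each $j=0,\dots,e_k$ there is exactly one such polynomial, and it
vanishes to order exactly $j$ along $a=0$. Since $h$ is divisible by
$a$, it is zero as soon as its coefficients of $a^rb^{k-1-r}$ vanish for
$1\le r\le e_k$. This proves the first half of (i), and shows that
\begin{align}
 \dim K_k\ge\frac k2-2-e_k=\Bigl\lfloor\frac{k-4}6\Bigr\rfloor
  =s_k+s_{k+2}.\label{eq.dim}
\end{align}

For $\gamma=x^py^q$ put $n_a=a^pS$, $n_b=b^pS$, $n_c=c^pS$, and extend
linearly in $\gamma$. Then $h(a,b)=n_a-n_b$. Using
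$a^k=-a^{k-1}(b+c)$ we find
\[
 \cyc a\,n_a=\cyc\bigl(\rho(a,b)+\lambda a^k\bigr)
  =\cyc\widetilde\rho(a,b).
\]
If $\gamma\in K_k$, then $n_a=n_b=n_c$ and the left hand side vanishes.
So $\widetilde\rho\in W_{k+2}^-$. If moreover $\widetilde\rho=0$, then
$\rho=0$ because $a^3b^3$ divides $\rho$, and $\gamma\in R_k$ by
Lemma~\ref{lem.R}. Conversely $R_k\subset K_k$ is mapped to zero. Hence
$K_k/R_k$ injects into $W_{k+2}^-$. Comparing dimensions with
\eqref{eq.dim}, we obtain (ii) and the second half of (i).
\end{proof}

\subsection{Zeros of the Mellin transform}

The next lemma is an instance of the classical rule of signs for
Laplace integrals \cite[Part~V]{ps}. For other independent sets of
periods see Fukuhara \cite{fukuhara}.

\begin{lem}\label{lem.zeros}
Let $F\in S_w$ be nonzero with real Fourier coefficients. Then
$\Lambda(F,s)$ has fewer than $s_w$ distinct real zeros with $s<w/2$.
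\end{lem}

\begin{proof}
Put $n=s_w$. We can write $F=\Delta^nE\,P(j)$, where $E$ is a monomial
in $E_4,E_6$ and $P$ is a polynomial of degree less than $n$. On the
half line $\{\sqrt{-1}\,t\mid t>1\}$ the function $\Delta E$ has no zero
and $j$ is injective. So the real function
$\varphi(v)=F(\sqrt{-1}\,e^v)e^{wv/2}$ changes sign at $l\le n-1$ points
of $(0,\infty)$. By modularity,
\[
 \Lambda\Bigl(F,\frac w2-\nu\Bigr)=\int_0^\infty\varphi(v)\chi_\nu(v)\,dv,
 \qquad\chi_\nu(v)=e^{-\nu v}+(-1)^{w/2}e^{\nu v}.
\]
Suppose that this vanishes for distinct $\nu_0,\dots,\nu_l>0$. Choose a
nonzero real combination $\chi$ of the $\chi_{\nu_i}$ that vanishes at
the $l$ points. It is a sum of at most $2l+2$ exponentials, so it has at
most $2l+1$ real zeros, counted with multiplicity. It is even or odd, so
at most $l$ of these zeros are positive. Hence $\varphi\chi$ has
constant sign on $(0,\infty)$, although its integral is zero. This is
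impossible.
\end{proof}

\section{Proofs and examples of the theorems}\label{sec.proofs}

\subsection{Proofs of Theorems~\ref{thm.span}, \ref{thm.basis} and
\ref{thm.other}}

By (M3) and Lemma~\ref{lem.dual} it is enough to consider the linear
forms $\ell_\bfk$. Propositions~\ref{prop.formula} and \ref{prop.red}
show that their common kernel is $R_k$. Therefore
\[
 \dim\cT_k^\cM=\frac k2-2-s_k,
\]
and a set of triple values spans $\cT_k^\cM$ if and only if the common
kernel of the corresponding forms is $R_k$.

For the family \eqref{eq.family} this holds by
Propositions~\ref{prop.odd} and \ref{prop.red}, which proves
Theorem~\ref{thm.span}. In the same way
Propositions~\ref{prop.even} and \ref{prop.red} give
Theorem~\ref{thm.other}. Theorem~\ref{thm.basis}~(i) is a restatement of
Proposition~\ref{prop.middle}.

For Theorem~\ref{thm.basis}~(ii), put $n=s_{k+2}$ and suppose that all
the listed forms vanish at $\gamma$. Then $\gamma\in K_k$. If $n=0$ we
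have $K_k=R_k$, so let $n\ge1$. Write $\rho=\sum_jr_ja^jb^{k-j}$, where
$j$ is odd and $3\le j\le k-3$. Since $h=0$,
Proposition~\ref{prop.diff}~(iv) at $b=1$ gives
\[
 a\,g(a,1)=\sum_jj\,r_j\,a^{j-1}\bigl(1-(1+a)^{k-j}\bigr)+k\lambda a^{k-1}.
\]
The $j$-th summand begins with $-j(k-j)r_ja^j$. By hypothesis the
coefficients of $a^3,a^5,\dots,a^{2n+1}$ on the left vanish. Hence
$r_3,r_5,\dots,r_{2n+1}$ vanish one after another. If $F$ corresponds to
$\widetilde\rho$ under \eqref{eq.ES}, this means that
\[
 \Lambda(F,4)=\Lambda(F,6)=\dots=\Lambda(F,2n+2)=0 .
\]
As $2n+2<6n\le(k+2)/2$, Lemma~\ref{lem.zeros} gives $F=0$. So
$\gamma\in R_k$ by Proposition~\ref{prop.middle}~(ii). Thus the listed
values span, and their number is $e_k+s_{k+2}=\dim\cT_k^\cM$. \qed

\subsection{Examples}

The coordinates of the values with an entry $1$ are given by
\eqref{eq.g} and \eqref{eq.h}. The following relations hold for
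$\cF=\cA,\cS,\cM$.

weight $6$:
\[
 3\zeta_\cF(1,1,4)=\zeta_\cF(1,3,2).
\]

weight $8$:
\[
 35\zeta_\cF(1,1,6)=-\zeta_\cF(1,3,4)+9\zeta_\cF(1,5,2).
\]

weight $10$:
\begin{align*}
 77\zeta_\cF(1,1,8)&=-3\zeta_\cF(1,3,6)+\zeta_\cF(1,5,4)+15\zeta_\cF(1,7,2),\\
 \zeta_\cF(4,1,5)&=-\tfrac12\zeta_\cF(3,1,6)
   =\zeta_\cF(1,1,8)+\zeta_\cF(2,1,7).
\end{align*}

weight $12$ (the first relation among the generators \eqref{eq.family}):
\[
 238\zeta_\cF(1,3,8)-669\zeta_\cF(1,5,6)+1059\zeta_\cF(1,7,4)
  -1470\zeta_\cF(1,9,2)=0 .
\]

\noindent\textbf{Discussions}.\quad
We have not proved Theorem~\ref{thm.other} for $k\equiv2\pmod6$, where
the last congruence in the proof of Proposition~\ref{prop.even} gives no
information. We expect the statement to hold in these weights too.
The set in Theorem~\ref{thm.basis}~(ii) should also be a basis for
$\cF=\cA$ and $\cS$. This would follow from the injectivity of the two
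period maps in (M3), which is an open problem.

\section{Proofs of the explicit formulas and the difference relations}
\label{sec.calc}

\subsection{Proof of Proposition~\ref{prop.formula}}

As in \cite{brown2}, we represent a word
$e_0^{i_0}e_1e_0^{i_1}\dotsm e_1e_0^{i_n}$ by the monomial
$v_0^{i_0}\dotsm v_n^{i_n}$. Then $\ad(e_0)$ is multiplication by
$v_0-v_n$, and the words that begin and end with $e_1$ are selected by
setting $v_0=v_n=0$. The parts of $D_pe_1$ and $D_pD_qe_1$ of degree $2$
and $3$ in $e_1$, respectively, are
\begin{align*}
 E_p(v_0,v_1,v_2)&=(v_1-v_2)^p-(v_0-v_1)^p,\\
 A(v_0,v_1,v_2,v_3)&=E_p(v_0,v_1,v_2)E_q(v_0,v_2,v_3)
   +E_p(v_1,v_2,v_3)E_q(v_0,v_1,v_3),
\end{align*}
and there are no parts of lower degree.

We now use (M2) to lower the depth, a device that goes back to Jarossay
\cite{jarossay}. Comparing degrees in $e_1$, we see that $\beta_q$ begins
in degree $2$ with $E_q/(v_0-v_2)$. Since $D_p$ commutes with
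$\ad(e_0)$, the element $D_p\beta_q$ begins in degree $3$ with
$A/(v_0-v_3)$. In the identity
\[
 D_pD_qe_1=[D_pe_1,\beta_q]+[e_1,D_p\beta_q]+[e_0,D_p\beta_q],
\]
the last term contains no word that both begins and ends with $e_1$.
So for $\gamma=x^py^q$ we obtain
\begin{multline}
 Q_\gamma(x,y,z)
 =\frac{E_p(0,x,y)E_q(y,z,0)+E_q(0,x,y)E_p(y,z,0)}{y}\\
  +\frac{A(x,y,z,0)}{x}+\frac{A(0,x,y,z)}{z}.\label{eq.Q}
\end{multline}

Let $\gamma\in R_k$. The first term of \eqref{eq.Q} is symmetric in
$p,q$, so it contributes nothing. With $v_{ij}=v_i-v_j$, the linear
extension of $A$ to $\gamma$ is
\begin{align*}
 &\bigl\{\gamma(v_{01},v_{02})+\gamma(v_{12},v_{01})
    -\gamma(v_{12},v_{02})\bigr\}\\
 &\quad+\bigl\{\gamma(v_{23},v_{13})+\gamma(v_{12},v_{23})
    -\gamma(v_{12},v_{13})\bigr\}
  -\bigl\{\gamma(v_{01},v_{23})+\gamma(v_{23},v_{01})\bigr\}.
\end{align*}
As $\gamma$ is even in each variable, each bracket vanishes by the
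definition of $R_k$. Hence $Q_\gamma=0$.

At $(x,y,z)=(0,a,-b)$ the three terms of \eqref{eq.Q}, multiplied by
$b$, are
\begin{gather*}
 a^{p-1}b(b^q-c^q)+a^{q-1}b(b^p-c^p),\\
 q(a^p-c^p)b^q+q\,a^{q-1}b(b^p-c^p),\\
 a^p(a^q-c^q)+(a^p-c^p)b^q .
\end{gather*}
For the second we used $E_q(x,t,0)=q\,t^{q-1}x+O(x^2)$. Their sum is
\eqref{eq.g}.

At $(x,y,z)=(a,0,-b)$ the first term vanishes, because its numerator is
divisible by $y^2$. The other two add up to
\[
 (b^p-a^p)\Bigl(\frac{b^q-c^q}{a}-\frac{c^q-a^q}{b}\Bigr)
  =\frac{(b^p-a^p)S}{ab},
\]
which gives \eqref{eq.h}. \qed

\subsection{Proof of Proposition~\ref{prop.diff}}

By linearity we may take $\gamma=x^py^q$.

(i) From \eqref{eq.g} and $b+c=-a$ we get
\[
 \kappa=(q+1)\cyc(c^p-b^p)a^q,
\]
and this is alternating.

(ii) Differentiating \eqref{eq.g}, we find
\begin{align*}
 \frac{N_a\bigl(g(a,b)+g(a,c)\bigr)}{q+1}
 &=\bigl\{p\,ac^{p-1}b^q+q\,a(a^p-c^p)b^{q-1}+2a^pb^q\bigr\}\\
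 &\quad-\bigl\{p\,ab^{p-1}c^q+q\,a(a^p-b^p)c^{q-1}+2a^pc^q\bigr\}\\
 &\quad+\bigl\{2(b^p-c^p)+p(b-c)(b^{p-1}+c^{p-1})\bigr\}a^q .
\end{align*}
The cyclic sum is unchanged if we replace $(a,b,c)$ by $(c,a,b)$ in the
first line and by $(b,c,a)$ in the second. After this replacement the
terms with the factor $2$ cancel, those with the factor $p$ add up to
$p(b^p-c^p)a^q$, and those with the factor $q$ add up to
$q(b^p-c^p)a^q$. Since $p+q=m$, the assertion follows from the formula
in (i).

(iii) Since $p,q\ge2$, formula \eqref{eq.g} gives $g(0,b)=-(q+1)b^m$ and
$g(a,b)=-2(q+1)a^{m-1}b+O(b^2)$.

(iv) Here $\lambda=1$, and
\begin{align*}
 \rho_1(a,b)+\rho_1(a,c)
  &=(p+1)a^p(S-a^{q+1})+(q+1)a^q(b^{p+1}+c^{p+1}),\\
 a\,h_1(a,c)&=p\,a^pS+(q+1)\,a\,(a^p-c^p)(a^q-b^q).
\end{align*}
Subtracting the second line from the first and using $a+c=-b$, we obtain
\[
 a^pS+(q+1)\bigl\{a(a^p-c^p)b^q+a^qb(b^p-c^p)\bigr\}-(p+q+2)a^{k-1}.
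\]
By \eqref{eq.g} this equals $a\,g(a,b)-ka^{k-1}$. \qed

\begin{thebibliography}{99}

\bibitem{br} H.~Bachmann and Risan,
Formal finite multiple zeta values, arXiv:2608.15480.

\bibitem{brown1} F.~Brown,
Mixed Tate motives over $\Z$,
Ann.\ of Math.\ \textbf{175} (2012), 949--976.

\bibitem{brown2} F.~Brown,
Depth-graded motivic multiple zeta values,
Compos.\ Math.\ \textbf{157} (2021), 529--572.

\bibitem{dg} P.~Deligne and A.~B.~Goncharov,
Groupes fondamentaux motiviques de Tate mixte,
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{38} (2005), 1--56.

\bibitem{drinfeld} V.~G.~Drinfeld,
On quasitriangular quasi-Hopf algebras and a group closely connected
with $\mathrm{Gal}(\overline{\Q}/\Q)$,
Leningrad Math.\ J.\ \textbf{2} (1991), 829--860.

\bibitem{fukuhara} S.~Fukuhara,
Explicit formulas for Hecke operators on cusp forms, Dedekind symbols
and period polynomials,
J.\ Reine Angew.\ Math.\ \textbf{607} (2007), 163--216.

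\bibitem{gkz} H.~Gangl, M.~Kaneko and D.~Zagier,
Double zeta values and modular forms,
in: Automorphic Forms and Zeta Functions, World Scientific, 2006,
71--106.

\bibitem{hst} T.~Hara, K.~Sakugawa and K.~Tasaka,
Symmetric multiple Eisenstein series, arXiv:2601.13626.

\bibitem{ihara} Y.~Ihara,
Some arithmetic aspects of Galois actions in the pro-$p$ fundamental
group of $\mathbb P^1-\{0,1,\infty\}$,
Proc.\ Sympos.\ Pure Math.\ \textbf{70} (2002), 247--273.

\bibitem{jarossay} D.~Jarossay,
Depth reductions for associators,
J.\ Number Theory \textbf{217} (2020).

\bibitem{kaneko} M.~Kaneko,
An introduction to classical and finite multiple zeta values,
Publ.\ Math.\ Besan\c{c}on (2019), no.~1, 103--129.

\bibitem{kz} M.~Kaneko and D.~Zagier,
Finite multiple zeta values, to appear in the Proceedings of the 17th
MSJ-SI (cited here through \cite{br,hst,kaneko}).

\bibitem{kohnen} W.~Kohnen and D.~Zagier,
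Modular forms with rational periods,
in: Modular Forms (Durham, 1983), Ellis Horwood, 1984, 197--249.

\bibitem{ps} G.~P\'olya and G.~Szeg\H{o},
Problems and Theorems in Analysis II, Springer, 1976.

\bibitem{rosen} J.~Rosen,
The completed finite period map and Galois theory of supercongruences,
Int.\ Math.\ Res.\ Not.\ (2019), no.~23, 7379--7405.

\end{thebibliography}

\end{document}
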